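\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imag}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Uniform approximation of the IDS]{Uniform approximation of the integrated density of states on metric graphs over $\ZZ^d$: arbitrary vertex conditions and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ergodic Schr\"odinger operators on the metric graph over $\ZZ^d$ with arbitrary random vertex conditions. Their normalized eigenvalue counting functions converge to the integrated density of states uniformly on the whole real line if the bounded random potential takes countably many values, or is a step function with arbitrary random heights. For independent data and finitely many potentials, the uniform error in a cube of side $L$ is of order at most $L^{-1/2}$ for $d=1$, $L^{-1}\sqrt{\log L}$ for $d=2$, and $L^{-1}$ for $d\ge3$. This is optimal, except possibly for the logarithm. Some hypothesis on the potential is necessary: for a randomly shifted cosine the uniform error is at least $1/2$ in every finite volume.
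\end{abstract}
\maketitle

\section{Introduction}

We study how well the \emph{integrated density of states} (IDS) of a random Schr\"odinger operator on a metric graph is approximated, uniformly in the energy, by eigenvalue counting functions of finite subgraphs. Convergence at continuity points is classical for ergodic operators; for metric graphs see \cite{HV}. Gruber, Lenz and Veseli\'c \cite{GLV07} proved convergence in the supremum norm on $\RR$ for the graph over $\ZZ^d$, provided that potentials and vertex conditions take \emph{finitely many} values. They used the Banach space valued ergodic theorem of \cite{LMV}, which controls the error through frequencies of patterns. Their result was extended to random edge lengths \cite{GLV08} and to metric Cayley graphs of amenable groups \cite{PSS}, again for finitely many local data.

For operators on combinatorial graphs the finiteness assumption was removed in \cite{LV,SSV}. The best quantitative result we know in that setting is due to K\"amper, Schumacher, Schwarzenberger and Veseli\'c \cite{KSSV}. For the Anderson model in a cube of side $L$ they obtain a uniform error of order $L^{-1/2}$ if $d\ge3$, and smaller exponents if $d\le2$. These works concern distribution functions of finite mass. On a metric graph every edge carries infinitely many eigenvalues, and this turns out to be a real obstruction.

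We go beyond these results in three ways. First, we prove uniform convergence on $\RR$ without any assumption on the vertex conditions, and for potentials which may have a continuum of values (Theorem~\ref{t:erg}). Secondly, for independent data we obtain the optimal order of the error if $d\neq2$, and the optimal order up to $\sqrt{\log L}$ if $d=2$ (Theorem~\ref{t:rate}). The method also improves the rate of \cite{KSSV} to $L^{-1}$ for independent lattice potentials in $d\ge3$. Thirdly, we show that uniform convergence fails for a one-parameter family of analytic potentials, and we locate the energy scale at which it breaks down (Theorem~\ref{t:cex}).

Two facts drive the proofs. The first is that, in the cases treated, the energy enters the counting function only through finitely many real parameters, however large it is. Real algebraic geometry then bounds the number of ways in which finitely many configurations can be told apart by varying the energy. The second is that such a bound implies concentration, uniformly in the energy, for the counting function of the \emph{whole} cube. This avoids the loss caused by cutting the cube into independent blocks.

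Several ingredients are borrowed. Almost additivity and the subtraction of the Dirichlet counting function are taken from \cite{GLV07}, and the Glivenko--Cantelli point of view from \cite{SSV}. Counting eigenvalues by Dirichlet-to-Neumann maps goes back to Friedlander \cite{Fr}. Warren's theorem is used as in learning theory \cite{GJ}. Our concentration inequality adapts the interpolation argument of Ivanisvili, van Handel and Volberg \cite{IHV}.

Section~\ref{s:model} contains the model and the results. Section~\ref{s:rank} provides the deterministic estimates and Section~\ref{s:abs} the probabilistic tools. They are combined in Section~\ref{s:proofs}. The counterexample is treated in Section~\ref{s:cex}, and applications in Section~\ref{s:appl}.

\section{Model and results}\label{s:model}

The graph has vertex set $\ZZ^d$ and edge set $E_d=\{[x,x+e_j]: x\in\ZZ^d,\ 1\le j\le d\}$. Each edge is identified with $(0,1)$. For $f\in W^{2,2}(E_d)=\bigoplus_eW^{2,2}(e)$, let $f(x),f'(x)\in\CC^{2d}$ be the vectors of boundary values and of derivatives, taken in the direction away from $x$. A \emph{vertex condition} consists of a subspace $X\subset\CC^{2d}$, with orthogonal projection $P_X$, and a Hermitian operator $A$ on $X$. It requires
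\[
f(x)\in X,\qquad P_Xf'(x)=Af(x).
\]
Every selfadjoint condition at a single vertex has this form \cite{Ku}. The Dirichlet condition is $X=\{0\}$.

Fix $M>0$. Let $\cP_M$ be the set of real functions on $(0,1)$ with $\|V\|_\infty\le M$, with the Borel structure of $L^1$. A configuration is a family $\omega=(\omega_x)_{x\in\ZZ^d}$, where $\omega_x$ consists of a vertex condition $(X_x,A_x)$ and of potentials $V_e\in\cP_M$ on the $d$ edges $e=[x,x+e_j]$. The shifts $(T_y\omega)_x=\omega_{x+y}$ act on the space $\Omega$ of configurations.

The operator $H_\omega$ acts by $f_e\mapsto-f_e''+V_ef_e$ on those $f\in W^{2,2}(E_d)$ which satisfy all vertex conditions. It is symmetric, since boundary values are square summable. Testing with functions supported in one edge or near one vertex shows that its adjoint has the same domain. Thus $H_\omega$ is selfadjoint. It need not be bounded below.

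\begin{ass}\label{a:erg}
$\PP$ is a shift invariant, ergodic probability measure on $\Omega$.
\end{ass}

This is assumed throughout. For finite nonempty $Q\subset\ZZ^d$ put
\[
E_Q=\{[x,x+e_j]:x\in Q,\ 1\le j\le d\},\qquad
\partial Q=\{x\in Q: x-e_j\notin Q\text{ for some }j\}.
\]
The \emph{inner} vertices, all of whose edges lie in $E_Q$, are the points of $Q\setminus\partial Q$. Let $H^Q_\omega$ be the operator on $L^2(E_Q)$ with the given conditions at inner vertices and Dirichlet conditions at all others. It depends only on $(\omega_x)_{x\in Q}$. Let $n^Q_\omega(\lambda)$ be the number of its eigenvalues in $(-\infty,\lambda]$. With $\chi_Q$ the projection onto $L^2(E_Q)$, set
\begin{equation}\label{e:IDS}
N^Q_\omega(\lambda)=\frac{n^Q_\omega(\lambda)}{d|Q|},\qquad
N(\lambda)=\frac1{d|Q|}\,\EE\Tr\bigl[\chi_Q\,\chi_{(-\infty,\lambda]}(H_\omega)\,\chi_Q\bigr].
\end{equation}
By shift invariance $N$ does not depend on $Q$. We estimate
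\[
\Delta^Q_\omega(\Lambda)=\sup_{\lambda\le\Lambda}|N^Q_\omega(\lambda)-N(\lambda)|,\qquad
\Delta^Q_\omega=\Delta^Q_\omega(\infty)=\|N^Q_\omega-N\|_\infty .
\]
All these quantities are measurable. Indeed, the resolvents of $H^Q_\omega$ are Borel functions of $\omega$, and they converge strongly to those of $H_\omega$ along exhausting cubes. By right continuity, suprema over energies can be taken over countable sets.

A sequence $(Q_l)$ is \emph{van Hove} if $|\partial Q_l|/|Q_l|\to0$. It is \emph{tempered} if $|\bigcup_{i<l}(Q_l-Q_i)|=O(|Q_l|)$. The cubes $B_L=\{0,\dots,L-1\}^d$ have both properties.

We call a subset of $\cP_M$ \emph{elementary} if it is a singleton, or if it consists of all step functions in $\cP_M$ for one fixed partition of $(0,1)$ into finitely many intervals. The random potential is \emph{tame} if there is a countable union of elementary sets which almost surely contains every $V_e$. Examples are potentials with countably many values, and potentials which are constant on each edge with an arbitrary ergodic joint law.

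\begin{thm}\label{t:erg}
The function $N$ is finite and is the distribution function of a measure. Let $(Q_l)$ be a van Hove sequence.
\begin{itemize}
\item[(a)] For every $\Lambda<\infty$ we have $\Delta^{Q_l}_\omega(\Lambda)\to0$.
\item[(b)] If the potential is tame, then $\|N^{Q_l}_\omega-N\|_\infty\to0$.
\end{itemize}
The convergence holds in $L^1(\PP)$, and almost surely if $(Q_l)$ is tempered.
\end{thm}

For rates we need independence. We allow local functions of independent variables.

\begin{ass}\label{a:iid}
There are i.i.d.\ random variables $(\eta_x)_{x\in\ZZ^d}$, an integer $R\ge0$ and a measurable map $\Phi$ such that $\omega_x=\Phi\bigl((\eta_{x+y})_{|y|_\infty\le R}\bigr)$ for all $x$.
\end{ass}

From now on $C$ denotes positive constants which depend only on $d$, $M$ and, where relevant, $R$. In particular, they do not depend on the law of the vertex conditions.

\begin{thm}\label{t:rate}
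Let Assumption~\ref{a:iid} hold and let $L\ge2$.
\begin{itemize}
\item[(a)] For $2\le\Lambda<\infty$,
\[
\EE\,\Delta^{B_L}_\omega(\Lambda)\le\frac{2d}L+C\sqrt{\frac{\log(L\Lambda)}{L^d}} .
\]
\item[(b)] If the potentials take values in a set of $k$ functions, then
\[
\EE\|N^{B_L}_\omega-N\|_\infty\le\frac{2d}L+C\sqrt{\frac{k\log L}{L^d}} .
\]
For $d=1$ the factor $\log L$ can be omitted.
\item[(c)] Suppose that $V_e=W(U_e)$, where $W\colon[0,1]\to\cP_M$ is nondecreasing for the pointwise order, and the $U_e$ are i.i.d., uniform on $[0,1]$ and independent of the vertex conditions. Then
\[
\EE\|N^{B_L}_\omega-N\|_\infty\le\frac{2d}L+C\Bigl(\frac{\log L}{L^d}\Bigr)^{1/3}.
\]
\end{itemize}
Moreover, for all $\Lambda\le\infty$ and $t>0$,
\begin{equation}\label{e:tail}
\PP\bigl\{\Delta^{B_L}_\omega(\Lambda)\ge\EE\,\Delta^{B_L}_\omega(\Lambda)+t\bigr\}\le\exp(-L^dt^2/C).
\end{equation}
\end{thm}

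Part (c) covers alloy type potentials $V_e=V_0+q_eu$ with $u\ge0$ and bounded i.i.d.\ couplings $q_e$ of arbitrary law. In the situation of (b) with $d\ge3$, the Borel--Cantelli lemma gives $\limsup_L L\|N^{B_L}_\omega-N\|_\infty\le2d$ almost surely.

\begin{rem}\label{r:sharp}
Neither $L^{-1}$ nor $L^{-d/2}$ can be improved.

Take $V=0$ and Neumann conditions ($X=\CC^{2d}$, $A=0$) everywhere. Then $N(0)=1$. The $dL^{d-1}$ edges leaving $B_L$ have a Dirichlet end, so $N^{B_L}(0)\le1-1/L$.

Next take Dirichlet conditions everywhere, and let $V_e\in\{0,1\}$ be decided by independent fair coins. Then $N^{B_L}_\omega(\pi^2+\frac12)$ is the mean of $dL^d$ coin tosses, so $\EE\Delta^{B_L}_\omega\ge L^{-d/2}/C$.

Hence, for fixed $k\ge2$, the worst case error in (b) has exact order $L^{-1/2}$ for $d=1$ and $L^{-1}$ for $d\ge3$. The order in (c) is optimal for $d\ge4$. We do not know whether the logarithm in (b) is needed for $d=2$, nor the optimal order in (c) for $d\le3$.
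\end{rem}

\begin{thm}\label{t:cex}
Impose Dirichlet conditions at all vertices and let $V_e(t)=\cos2\pi(t+s_e)$, with $s_e$ i.i.d.\ and uniform on $[0,1)$. For every realization and every finite $Q$ there is $\lambda\le400\cdot64^{d|Q|}$ with
\[
|N^Q_\omega(\lambda)-N(\lambda)|=\tfrac12 .
\]
\end{thm}

So tameness cannot be dropped from Theorem~\ref{t:erg}(b), nor monotonicity from Theorem~\ref{t:rate}(c). The energy range in Theorem~\ref{t:rate}(a) is sharp as well. The error tends to zero whenever $\log\Lambda=o(L^d)$, but it need not do so for $\log\Lambda=CL^d$.

\begin{rem}
(a) Theorem~\ref{t:erg}(b) with finitely many potentials and vertex conditions is the main theorem of \cite{GLV07}. Almost sure convergence is stated there for all van Hove sequences, but a restriction such as temperedness is needed. In the coin model of Remark~\ref{r:sharp}, list pairwise disjoint cubes, $2^{dL^d}$ of side $L$ for each $L$. Almost surely, infinitely many of them carry the zero potential and give an error of at least $1/2$.

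(b) In \cite{GLV07} the measure may instead be ergodic under the full automorphism group. It is then an average of finitely many shift ergodic measures related by lattice symmetries. By \eqref{e:IDS} these have the same IDS, so this case is covered too.

(c) Theorem~\ref{t:erg}(a) is an analogue of the result of \cite{LV} for combinatorial graphs. The main novelty lies in the statements about unbounded energy ranges and about rates.
\end{rem}

\section{Finite rank perturbations and reduction to matrices}\label{s:rank}

For $V\in\cP_M$ let $n_V$ be the counting function of $-d^2/dt^2+V$ on $(0,1)$ with Dirichlet conditions. Then $n_0(\lambda)=\lfloor\sqrt{\max(\lambda,0)}/\pi\rfloor$ and $n_0(\lambda-M)\le n_V(\lambda)\le n_0(\lambda+M)$. Hence
\[
|n_V-n_0|\le m_0:=1+\sqrt M/\pi .
\]
We work with the integer valued function $\xi^Q_\omega=n^Q_\omega-d|Q|n_0$.

The quadratic form of $H^Q_\omega$ is
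\[
h[f]=\sum_{e\in E_Q}\int_0^1\bigl(|f_e'|^2+V_e|f_e|^2\bigr)+\sum_{x\in Q\setminus\partial Q}\langle f(x),A_xf(x)\rangle .
\]
Its domain consists of all $f\in\bigoplus_eW^{1,2}(e)$ with $f(x)\in X_x$ at inner vertices and $f(x)=0$ at the others. By the min-max principle, $n^Q_\omega(\lambda)$ is the largest dimension of a subspace on which $h-\lambda\|\cdot\|^2\le0$.

\begin{lem}\label{l:rank}
The following estimates hold at every energy.
\begin{itemize}
\item[(i)] If $Q$ is the disjoint union of sets $Q_i$, then $0\le\xi^Q_\omega-\sum_i\xi^{Q_i}_\omega\le2d\sum_i|\partial Q_i|$.
\item[(ii)] $|\xi^Q_\omega|\le d(2+m_0)|Q|$.
\item[(iii)] Changing a single $\omega_x$ changes $\xi^Q_\omega$ by at most $b:=2d(d+1+m_0)$.
\end{itemize}
\end{lem}

\begin{proof}
Imposing Dirichlet conditions at $r$ vertices restricts $h$ to a subspace of codimension at most $2dr$. It therefore lowers the counting function by an amount between $0$ and $2dr$. For (i), do this at the points of $\bigcup_i\partial Q_i$. For (ii), do it at all points of $Q$, which leaves $\sum_en_{V_e}$. For (iii), do it at $x,x+e_1,\dots,x+e_d$ in both configurations. The resulting operators differ only on $d$ decoupled edges, each of which contributes at most $2m_0$.
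\end{proof}

Let $u_1,u_2$ solve $-u''+Vu=\lambda u$ with $u_1(0)=u_2'(0)=1$ and $u_1'(0)=u_2(0)=0$. If $\lambda$ is not a Dirichlet eigenvalue of $V$, define
\[
D_V(\lambda)=\frac1{u_2(1)}\begin{pmatrix}u_1(1)&-1\\-1&u_2'(1)\end{pmatrix}.
\]
Integration by parts shows that every solution $u$ satisfies
\[
\int_0^1\bigl(|u'|^2+(V-\lambda)|u|^2\bigr)=\langle v,D_V(\lambda)v\rangle,\qquad v=(u(0),u(1)).
\]
Regard $\mathcal X=\bigoplus_{x\in Q\setminus\partial Q}X_x$ as a subspace of $\bigoplus_{e\in E_Q}\CC^2$, the space of all boundary values. Given real symmetric $2\times2$ matrices $D_e$, let $K^Q_\omega((D_e)_e)$ be the Hermitian operator on $\mathcal X$ with the form
\[
\sum_e\langle v_e,D_ev_e\rangle+\sum_x\langle v_x,A_xv_x\rangle .
\]
Write $\nu(K)$ for the number of nonpositive eigenvalues of $K$.

\begin{lem}\label{l:matrix}
Suppose that $\lambda$ is not a Dirichlet eigenvalue of any $V_e$, $e\in E_Q$, and let $K=K^Q_\omega((D_{V_e}(\lambda))_e)$. Then
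\[
\xi^Q_\omega(\lambda)=\sum_{e\in E_Q}(n_{V_e}-n_0)(\lambda)+\nu(K).
\]
Moreover, $K$ is singular if and only if $\lambda$ is an eigenvalue of $H^Q_\omega$.
\end{lem}

\begin{proof}
The form domain is the direct sum of $\bigoplus_eW^{1,2}_0(e)$ and the space of edgewise solutions with boundary values in $\mathcal X$. The summands are orthogonal for $h-\lambda\|\cdot\|^2$. On the first, this form is nondegenerate with negative index $\sum_en_{V_e}(\lambda)$. On the second, it is the form of $K$. Negative indices and nullities add under orthogonal sums.
\end{proof}

We use Warren's theorem \cite[Theorem 2]{Wa}. For $m$ real polynomials of degree at most $\delta$ in $p$ variables, the set where none of them vanishes has at most
\[
2(2\delta)^p\sum_{j=0}^p2^j\binom mj\le2\bigl(4e\delta(1+m/p)\bigr)^p
\]
connected components.

\begin{prp}\label{p:count}
Let $\omega^1,\dots,\omega^m$ be configurations with potentials in $\{W_1,\dots,W_k\}$ and arbitrary vertex conditions, and let $|Q_1|,\dots,|Q_m|\le q$. Then the map
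\[
\RR\ni\lambda\mapsto\bigl(\xi^{Q_i}_{\omega^i}(\lambda)\bigr)_{i\le m}
\]
takes at most $\bigl(Cq(1+m/k)\bigr)^{3k}$ values.
\end{prp}

\begin{proof}
The map is a right continuous step function. So each value is attained at some $\lambda$ which is neither a Dirichlet eigenvalue of a $W_j$ nor an eigenvalue of one of the $m$ operators. For such $\lambda$ apply Lemma~\ref{l:matrix}. The sums over edges are determined by the $k$ integers $(n_{W_j}-n_0)(\lambda)$, for which there are at most $(2m_0+1)^k$ possibilities.

Identify $k$-tuples $\theta$ of real symmetric $2\times2$ matrices with points of $\RR^{3k}$. Let $K_i(\theta)$ be the operator $K^{Q_i}_{\omega^i}$ with the $j$-th matrix placed on the edges carrying $W_j$. It is affine in $\theta$, so $\det K_i$ is a real polynomial of degree at most $2dq$. None of these polynomials vanishes at $\theta=(D_{W_j}(\lambda))_j$. The vector $(\nu(K_i(\theta)))_i$ is constant on each component of the set where none of them vanishes. Now apply Warren's theorem with $p=3k$.
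\end{proof}

A family $\cA$ of sets \emph{shatters} a finite set $F$ if every subset of $F$ has the form $F\cap A$ with $A\in\cA$. Its \emph{VC dimension} is the supremum of the sizes of shattered sets.

For step potentials we need two facts from model theory. The real field together with the restrictions of $\sin$ and $\cos$ to $[-1,1]$ is an o-minimal structure \cite{vdD}. If $Z\subset\RR^p\times\RR^{p'}$ is definable in an o-minimal structure, then its fibres $\{y:(y,\theta)\in Z\}$, $\theta\in\RR^{p'}$, form a family of finite VC dimension \cite{La}.

\begin{prp}\label{p:VC}
There is $\lambda_0=\lambda_0(M)$ with the following property. Let $\cP$ be a finite union of elementary sets, $Q$ a finite set and $j\in\ZZ$. Put $\Omega_\cP=\{\omega:V_e\in\cP\text{ for all }e\in E_Q\}$. Then the family
\[
\{\omega\in\Omega_\cP:\xi^Q_\omega(\lambda)\ge j\},\qquad\lambda\ge\lambda_0,
\]
has finite VC dimension.
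\end{prp}

\begin{proof}
Let $m=m(\lambda)$ be an integer nearest to $\sqrt\lambda/\pi$. Choose $\lambda_0>M^2+M$ so large that $n_V(\lambda)\in\{m-1,m\}$ for all $V\in\cP_M$ and $\lambda\ge\lambda_0$. After refining partitions, we may assume that $\cP$ consists of functions $W_1,\dots,W_k$ and the step functions of one partition, with interval lengths $a_1,\dots,a_r$.

Encode $(\omega_x)_{x\in Q}$ by a point $y(\omega)\in\RR^p$. For each edge it lists either the index of its potential among the $W_i$, or the label $0$ and the $r$ heights. For each vertex it lists the entries of $P_{X_x}$ and $A_xP_{X_x}$. Encode $\lambda$ by the point $\theta(\lambda)\in\RR^{p'}$ which lists
\[
\lambda,\quad(-1)^m,\quad m-n_0(\lambda),\quad\cos(a_i\sqrt\lambda),\quad\sin(a_i\sqrt\lambda),\quad D_{W_i}(\lambda),\quad(n_{W_i}-n_0)(\lambda).
\]

On an interval of length $a_i$ and height $v$ the transfer matrix is
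\[
\begin{pmatrix}\cos a_i\kappa&\kappa^{-1}\sin a_i\kappa\\-\kappa\sin a_i\kappa&\cos a_i\kappa\end{pmatrix},\qquad\kappa=\sqrt{\lambda-v}.
\]
Here $|\kappa-\sqrt\lambda|\le M/\sqrt\lambda\le1$. By the addition formulas, this matrix is a definable function of $v$ and $\theta(\lambda)$. So, for a step function $V$, both $u_2(1)$ and $D_V(\lambda)$ are definable functions of the heights and $\theta(\lambda)$. The same holds for $(n_V-n_0)(\lambda)$, because $n_V(\lambda)\in\{m-1,m\}$ and $u_2(1)$ has the sign $(-1)^{n_V(\lambda)}$. Finally, $\nu(K)$ is a semialgebraic function of the matrices $D_e$, $P_{X_x}$ and $A_xP_{X_x}$. By Lemma~\ref{l:matrix} there is thus a definable set $Z$ with
\[
\xi^Q_\omega(\lambda)\ge j\iff(y(\omega),\theta(\lambda))\in Z
\]
whenever $\omega\in\Omega_\cP$ and $\lambda\ge\lambda_0$ is not a Dirichlet eigenvalue of any $W_i$ or any $V_e$, $e\in E_Q$.

Suppose that finitely many configurations are shattered. By right continuity we can move the energies used slightly to the right, so that they avoid all these eigenvalues. The corresponding points $y(\omega)$ are then distinct and are shattered by the fibres of $Z$. This bounds their number.
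\end{proof}

\section{An abstract ergodic theorem and a concentration inequality}\label{s:abs}

\begin{prp}\label{p:erg}
Let $\cA$ be a countable family of events of finite VC dimension, and let $(Q_l)$ be van Hove. Then
\[
\sup_{A\in\cA}\Bigl|\frac1{|Q_l|}\sum_{x\in Q_l}\chi_A(T_x\omega)-\PP(A)\Bigr|\longrightarrow0
\]
in $L^1(\PP)$, and almost surely if $(Q_l)$ is tempered.
\end{prp}

\begin{proof}
Let $\varepsilon>0$. By Adams and Nobel \cite[Corollary 1]{AN}, there are finitely many pairs of events $A^-\subset A^+$ with $\PP(A^+\setminus A^-)\le\varepsilon$ such that every $A\in\cA$ lies between the members of one pair. So the supremum is at most $\varepsilon$ plus the corresponding maximum over these finitely many events. That maximum tends to zero in $L^1$ by the mean ergodic theorem. Along tempered sequences it does so almost surely, by Lindenstrauss' pointwise ergodic theorem \cite{Li}.
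\end{proof}

The next result is the key to the rates. Its proof is a product space version of the interpolation behind the dimension-free Pisier inequality of \cite{IHV}.

\begin{prp}\label{p:conc}
Let $\eta=(\eta_1,\dots,\eta_n)$ have independent coordinates. Let $(f_\lambda)$ be a countable family of measurable real functions of $\eta$, each of which changes by at most $\beta$ when one coordinate is changed. Suppose that, for any points $y^0,\dots,y^n$, the map $\lambda\mapsto(f_\lambda(y^i))_{0\le i\le n}$ takes at most $\Pi$ values. Then
\[
\EE\sup_\lambda|f_\lambda(\eta)-\EE f_\lambda(\eta)|\le4\beta\sqrt{n\log(2\Pi)} .
\]
\end{prp}

\begin{proof}
Let $\eta'$ be an independent copy of $\eta$. By Jensen's inequality it suffices to bound $\EE\sup_\lambda|f_\lambda(\eta')-f_\lambda(\eta)|$.

For $t\in(0,1)$ let $\sigma_1,\dots,\sigma_n\in\{0,1\}$ be independent with mean $t$, and independent of $(\eta,\eta')$. Put $(\zeta_i,\zeta_i')=(\eta_i,\eta_i')$ if $\sigma_i=0$, and $(\zeta_i,\zeta_i')=(\eta_i',\eta_i)$ if $\sigma_i=1$. The conditional law of $(\zeta,\zeta')$ given $\sigma$ does not depend on $\sigma$. Hence $(\zeta,\zeta')$ and $\sigma$ are independent. Let $\zeta^{(i)}$ be $\zeta$ with its $i$-th coordinate replaced by $\zeta_i'$, and set
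\[
a_{\lambda,i}=f_\lambda(\zeta^{(i)})-f_\lambda(\zeta).
\]

Fix $\eta,\eta'$ and $\lambda$. The function $g(t)=\EE_\sigma f_\lambda(\zeta)$ is a polynomial with $g(0)=f_\lambda(\eta)$ and $g(1)=f_\lambda(\eta')$. Its derivative is $\sum_i\EE_\sigma\delta_i$, where $\delta_i$ is the increment of $f_\lambda(\zeta)$ when $\sigma_i$ is switched from $0$ to $1$. Now $\delta_i$ does not depend on $\sigma_i$, and $a_{\lambda,i}=(1-2\sigma_i)\delta_i$. Also $\EE[(t-\sigma_i)(1-2\sigma_i)]=2t(1-t)$. Therefore
\[
g'(t)=\frac1{2t(1-t)}\,\EE_\sigma\sum_i(t-\sigma_i)a_{\lambda,i},
\]
and consequently
\begin{equation}\label{e:interp}
\EE\sup_\lambda|f_\lambda(\eta')-f_\lambda(\eta)|\le\int_0^1\EE\sup_\lambda\Bigl|\sum_i(t-\sigma_i)a_{\lambda,i}\Bigr|\,\frac{dt}{2t(1-t)} .
\end{equation}

On the right, condition on $(\zeta,\zeta')$. The vectors $(a_{\lambda,i})_i$ then form a fixed set of at most $\Pi$ points in $[-\beta,\beta]^n$, and the law of $\sigma$ is unchanged. Write $u=t(1-t)$ and $w=\log(2\Pi)$. The maximal form of Bernstein's inequality \cite[Theorem 2.10 and Corollary 2.6]{BLM} bounds the conditional expectation of the supremum by $\beta(\sqrt{2nuw}+w/3)$. It is also at most $\beta\sum_i\EE|t-\sigma_i|=2\beta nu$. Since $\min(w/3,2nu)\le\sqrt{2nuw/3}$, it is at most
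\[
\bigl(\sqrt2+\sqrt{2/3}\bigr)\beta\sqrt{nuw}.
\]
Insert this in \eqref{e:interp}, and use $\int_0^1dt/(2\sqrt u)=\pi/2$ and $(\sqrt2+\sqrt{2/3})\pi/2<4$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

We first compare the expected counting function with the IDS.

\begin{lem}\label{l:bias}
$N$ is a finite distribution function, and $0\le N-\EE N^{B_L}_\omega\le2d/L$.
\end{lem}

\begin{proof}
Put $F_L=\EE N^{B_L}_\omega$. We have $|\partial B_L|\le dL^{d-1}$. Tiling $B_{mL}$ by translates of $B_L$ and using Lemma~\ref{l:rank}(i) gives
\[
0\le F_{mL}-F_L\le2d/L .
\]
Comparison with $F_{LL'}$ yields $\|F_L-F_{L'}\|_\infty\le2d/\min(L,L')$. So $F_L$ converges uniformly to a function $F$ with $0\le F-F_L\le2d/L$. By Lemma~\ref{l:rank}(ii) and dominated convergence, each $F_L$ is right continuous and vanishes at $-\infty$. Hence $F$ is a distribution function, and $F-n_0$ is bounded.

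It remains to show $F=N$. Let $Q=B_L$. Modify $H_\omega$ by imposing Dirichlet conditions at those endpoints of edges in $E_Q$ which are not inner. There are at most $(d+1)|\partial Q|$ of them. The new operator $H'$ has $H^Q_\omega$ as a direct summand. For $\Imag z>0$, the resolvents of $H_\omega$ and $H'$ agree on every $g$ for which $(H_\omega-z)^{-1}g$ vanishes at these vertices. So their difference has rank at most $2d(d+1)|\partial Q|$, and its norm is at most $2/\Imag z$. With $\varphi_z(t)=\Imag(t-z)^{-1}$ we obtain
\[
\bigl|\Tr[\chi_Q\varphi_z(H_\omega)\chi_Q]-\Tr\varphi_z(H^Q_\omega)\bigr|\le C|\partial Q|/\Imag z .
\]
The second trace is finite by Lemma~\ref{l:rank}(ii).

Let $\mu$ be the measure $S\mapsto(d|Q|)^{-1}\EE\Tr[\chi_Q\chi_S(H_\omega)\chi_Q]$, which does not depend on $Q$. Taking expectations and integrating by parts gives
\[
\int\varphi_z\,d\mu=\lim_L\int\varphi_z\,dF_L=-\lim_L\int\varphi_z'(t)F_L(t)\,dt=\int\varphi_z\,dF .
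\]
A measure is determined by its Poisson integral. Thus $\mu=dF$ and $N=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:erg}]
Fix $\ell\ge1$, and for $y\in B_\ell$ consider the tiling of $\ZZ^d$ by the cubes $x+B_\ell$, $x\in y+\ell\ZZ^d$. At most $|Q|/\ell^d$ tiles lie in $Q$. A tile which meets both $Q$ and its complement contains an edge with exactly one endpoint in $Q$. There are at most $2d|\partial Q|$ such edges, hence at most that many such tiles.

Decompose $Q$ into the tiles contained in it and one remainder set. Lemma~\ref{l:rank}(i) and (ii) give
\[
\Bigl\|\xi^Q_\omega-\sum_{x\in Q\cap(y+\ell\ZZ^d)}\xi^{x+B_\ell}_\omega\Bigr\|_\infty\le C\bigl(|Q|/\ell+\ell^d|\partial Q|\bigr).
\]
Average over $y$, divide by $d|Q|$ and apply Lemma~\ref{l:bias} to $B_\ell$. For every $\lambda$ this yields
\begin{equation}\label{e:block}
|N^Q_\omega(\lambda)-N(\lambda)|\le\frac C\ell+C\ell^d\frac{|\partial Q|}{|Q|}+\frac1{d\ell^d}\Bigl|\frac1{|Q|}\sum_{x\in Q}\xi^{B_\ell}_{T_x\omega}(\lambda)-\EE\xi^{B_\ell}_\omega(\lambda)\Bigr| .
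\end{equation}
It suffices to show that, for fixed $\ell$ and $Q=Q_l$, the last term tends to zero uniformly in the relevant range of $\lambda$. We then let $\ell\to\infty$.

(a) In the last term we may replace $\xi$ by $n$, since their difference is deterministic. For $\lambda\le\Lambda$ we have
\[
n^{B_\ell}_\omega(\lambda)=\sum_{j=1}^J\chi_{\{n^{B_\ell}_\omega(\lambda)\ge j\}},
\]
with $J$ depending only on $\ell,\Lambda,d$ and $M$. For fixed $j$ these events increase with $\lambda$, so they form a family of VC dimension at most one. Proposition~\ref{p:erg} applies.

(b) By (a) we need only consider $\lambda\ge\lambda_0$. Let $\varepsilon>0$. By tameness there is a finite union $\cP$ of elementary sets such that the event $\Omega_\cP$ for the cube $B_\ell$ has probability at least $1-\varepsilon$. The function $\chi_{\Omega_\cP}\xi^{B_\ell}_\omega(\lambda)$ is a fixed finite linear combination of $\chi_{\Omega_\cP}$ and the indicators of the events in Proposition~\ref{p:VC}. So its averages converge uniformly in $\lambda\ge\lambda_0$, by Proposition~\ref{p:erg}.

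By Lemma~\ref{l:rank}(ii), the complement of $\Omega_\cP$ contributes to the last term of \eqref{e:block} at most
\[
C\Bigl(\frac1{|Q|}\sum_{x\in Q}\chi_{\Omega\setminus\Omega_\cP}(T_x\omega)+\varepsilon\Bigr).
\]
This converges to a limit of at most $2C\varepsilon$. Let $\varepsilon\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Let $Q=B_L$. The function $\xi^Q_\omega$ depends on $n\le(2R+1)^d|Q|$ of the variables $\eta_x$. By Lemma~\ref{l:rank}(iii), changing one of them changes it by at most $\beta=(2R+1)^db$ at every energy. Hence $\Delta^Q_\omega(\Lambda)$ changes by at most $\beta/(d|Q|)$, and \eqref{e:tail} is the bounded differences inequality \cite[Theorem 6.2]{BLM}. By Lemma~\ref{l:bias} it remains to estimate $n^Q_\omega-\EE n^Q_\omega=\xi^Q_\omega-\EE\xi^Q_\omega$.

\smallskip
(a) Apply Proposition~\ref{p:conc} to $f_\lambda=n^Q_\omega(\lambda)$, $\lambda\le\Lambda$. Every counting function has at most $C|Q|\sqrt\Lambda$ jumps in this range. So we can take $\Pi=1+C(n+1)|Q|\sqrt\Lambda$, and $\log(2\Pi)\le C\log(L\Lambda)$.

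\smallskip
(b) After changing $\Phi$ on a null set, all potentials lie in the given set of $k$ functions. Apply Proposition~\ref{p:conc} to $f_\lambda=\xi^Q_\omega(\lambda)$, now for all energies. Proposition~\ref{p:count} with $m=n+1$ gives $\log(2\Pi)\le Ck\log L$. Thus
\begin{equation}\label{e:fluct}
\EE\|n^Q_\omega-\EE n^Q_\omega\|_\infty\le C\sqrt{k|Q|\log L}.
\end{equation}

Now let $d=1$. For a dyadic interval $I\subset\ZZ$ of length $2^j\ge2$, with halves $I',I''$, put $\tau_I=\xi^I_\omega-\xi^{I'}_\omega-\xi^{I''}_\omega$. For $|I|=1$ put $\tau_I=\xi^I_\omega$. By Lemma~\ref{l:rank}, $\tau_I$ is integer valued and $|\tau_I|\le C$. The set $B_L$ is a disjoint union of at most $1+\log_2L$ maximal dyadic intervals. Telescoping within each of them gives
\begin{equation}\label{e:dyadic}
\Bigl\|\xi^{B_L}_\omega-\sum_{I\subset B_L\text{ dyadic}}\tau_I\Bigr\|_\infty\le2(1+\log_2L).
\end{equation}

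Fix a length $2^j$ and an integer $i$. If the events $\{\tau_I(\lambda)\ge i\}$, $\lambda\in\RR$, shatter $v$ configurations, then Proposition~\ref{p:count} with $m=3v$ gives
\[
2^v\le\bigl(C2^j(1+3v/k)\bigr)^{3k}.
\]
Taking logarithms and dividing by $k$ shows that $v\le Ck(j+1)$.

For $r$ i.i.d.\ samples and a countable family of events of VC dimension at most $v\ge1$, the expected supremum of the centered counts is at most an absolute constant times $\sqrt{vr}$; see \cite[Theorem 8.3.23]{Ve}. There are at most $L2^{-j}$ dyadic intervals of length $2^j$ in $B_L$. They split into $2R+1$ classes, within each of which the local configurations are i.i.d. Summing over these classes and over the boundedly many levels $i$, we get
\[
\EE\Bigl\|\sum_{I\subset B_L,\ |I|=2^j}(\tau_I-\EE\tau_I)\Bigr\|_\infty\le C\sqrt{k(j+1)2^{-j}L}.
\]
This is summable in $j$. Together with \eqref{e:dyadic}, it gives $\EE\|n^{B_L}_\omega-\EE n^{B_L}_\omega\|_\infty\le C\sqrt{kL}$.

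\smallskip
(c) Fix an integer $k\ge1$. Put $U_e^-=\lfloor kU_e\rfloor/k$ and $U_e^+=U_e^-+1/k$. Let $n^\pm$ be the counting functions on $Q$ with potentials $W(U_e^\pm)$ and the original vertex conditions. By monotonicity,
\[
n^+\le n^Q_\omega\le n^- .
\]
Both auxiliary models have at most $k$ potentials and, in law, satisfy Assumption~\ref{a:iid} with the same $R$. So \eqref{e:fluct} holds for $n^\pm$.

Replacing the value $0$ of $U_e^-$ by $1$ produces a field with the law of $(U_e^+)$. On average this alters $d|Q|/k$ edges of $E_Q$. Hence $0\le\EE n^--\EE n^+\le bd|Q|/k$ at every energy, by Lemma~\ref{l:rank}(iii). It follows that
\[
\EE\|n^Q_\omega-\EE n^Q_\omega\|_\infty\le\sum_\pm\EE\|n^\pm-\EE n^\pm\|_\infty+\frac{bd|Q|}k\le C\Bigl(\sqrt{k|Q|\log L}+\frac{|Q|}k\Bigr).
\]
Choose $k=\lceil(|Q|/\log L)^{1/3}\rceil$.
\end{proof}

\section{Randomly shifted potentials}\label{s:cex}

It is classical that the $n$-th Dirichlet eigenvalue of a periodic potential oscillates $n$ times in the $n$-th spectral gap as the potential is shifted through one period. We use this to find an energy at which all edges of a given finite graph behave alike. We need Ince's theorem \cite{In}: for no $\lambda$ is the monodromy matrix of $-y''+\cos(2\pi t)y=\lambda y$ equal to plus or minus the identity.

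\begin{proof}[Proof of Theorem \ref{t:cex}]
Write $\|x\|$ for the distance from $x$ to $\ZZ$. Dirichlet's approximation theorem, applied to the $d|Q|$ numbers $6s_e$, gives an integer $n$ with
\begin{equation}\label{e:dir}
6\le n\le6\cdot8^{d|Q|},\qquad\|ns_e\|\le1/8\quad\text{for all }e\in E_Q .
\end{equation}
Let $\mu_n(s)$ be the $n$-th Dirichlet eigenvalue for $q(t)=\cos2\pi t$ on $(s,s+1)$. It lies in $I_n=[\pi^2n^2-1,\pi^2n^2+1]$, and these intervals are pairwise disjoint. The edges are decoupled, so for $\lambda\in I_n$
\[
N^Q_\omega(\lambda)=n-1+\frac{\#\{e\in E_Q:\mu_n(s_e)\le\lambda\}}{d|Q|},\qquad N(\lambda)=n-1+G(\lambda).
\]
Here $G(\lambda)$ is the Lebesgue measure of $\{s\in[0,1):\mu_n(s)\le\lambda\}$.

Fix $\lambda\in I_n$ and put $\kappa=\sqrt\lambda$. The Pr\"ufer angle, defined by $y=r\sin\vartheta$ and $y'=\kappa r\cos\vartheta$, satisfies
\[
\vartheta'=\kappa-\kappa^{-1}q\sin^2\vartheta>0 .
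\]
If $\vartheta$ is a solution, so is $\vartheta(\cdot+1)-n\pi$. By uniqueness, the sign of $\vartheta(t+1)-\vartheta(t)-n\pi$ does not depend on $t$. Denote it by $\sigma(\alpha)\in\{-1,0,1\}$, where $\alpha=\vartheta(0)$.

The function $\sigma$ is $\pi$-periodic and locally constant away from its zeros. It is even, because $q$ is even and so $-\vartheta(-t)$ is a solution as well. Each zero of $\sigma$ is an eigendirection of the monodromy matrix. This matrix has determinant one, so it is not scalar by Ince's theorem. Hence $\sigma$ has at most two zeros modulo $\pi$.

For $s\in[0,1)$ let $\alpha(s)$ be the value at $0$ of the solution with $\vartheta(s)=0$. By Sturm's oscillation theorem, $\sigma(\alpha(s))$ is the sign of $\lambda-\mu_n(s)$. The map $\alpha$ is injective, since $\vartheta'>0$, and
\begin{equation}\label{e:alpha}
|\alpha(s)+\pi ns|\le|\kappa-\pi n|+\kappa^{-1}\le1/n .
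\end{equation}
So $\alpha$ meets each residue class modulo $\pi$ only finitely often. In particular, $\mu_n(s)=\lambda$ for only finitely many $s$. As $\lambda\in I_n$ was arbitrary, $G$ increases continuously from $0$ to $1$ on $I_n$. From now on let $\lambda$ satisfy $G(\lambda)=1/2$.

Let $a(s)\in[0,\pi/2]$ be the distance from $\alpha(s)$ to $\pi\ZZ$. Then $\sigma(\alpha(s))=\sigma(a(s))$, and $\bigl|a(s)-\pi\|ns\|\bigr|\le1/n$ by \eqref{e:alpha}. Since $G(\lambda)=1/2$, the function $\sigma$ takes both values $\pm1$ on $(0,\pi/2)$. It thus has a zero $\alpha_0$ there, and $\pm\alpha_0$ are its only zeros modulo $\pi$. So $\sigma$ has one sign on $[0,\alpha_0)$ and the opposite sign on $(\alpha_0,\pi/2]$. Consequently $\{s:a(s)<\alpha_0\}$ has measure $1/2$. Because $\pi\|ns\|$ is uniformly distributed on $[0,\pi/2]$, this forces $\alpha_0\ge\pi/4-1/n$.

By \eqref{e:dir}, every $e\in E_Q$ satisfies
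\[
a(s_e)\le\pi/8+1/n<\pi/4-1/n\le\alpha_0 .
\]
Therefore $\lambda-\mu_n(s_e)$ has the same sign on all these edges. We conclude that $N^Q_\omega(\lambda)\in\{n-1,n\}$, whereas $N(\lambda)=n-\frac12$. Finally, $\lambda\le\pi^2n^2+1\le400\cdot64^{d|Q|}$.
\end{proof}

\section{Magnetic fields, percolation and lattice operators}\label{s:appl}

As explained in \cite[Section 6]{GLV07}, a magnetic potential can be gauged away on each edge. It leaves one phase per edge, which enters the vertex condition at the endpoint of that edge. Dirichlet conditions and the traces in \eqref{e:IDS} are unaffected. Since our vertex conditions are unrestricted, Theorem~\ref{t:erg} holds for ergodic magnetic phases of arbitrary law. The same applies to $\delta$-couplings, with no moment condition or lower bound on their strengths. If the phases and couplings are i.i.d.\ and $V=0$, then Assumption~\ref{a:iid} holds with $R=1$, and Theorem~\ref{t:rate}(b) applies with $k=1$.

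The three percolation models of \cite[Section 7]{GLV07} have $V=0$ and satisfy Assumption~\ref{a:iid} with $R\le1$. Theorem~\ref{t:rate}(b) therefore gives rates for them with constants independent of the percolation parameter, including at criticality and despite the jumps of the IDS.

Finally, consider the Anderson model on $\ell^2(\ZZ^d)$ with a bounded potential satisfying Assumption~\ref{a:iid}. Let $N^{B_L}_\omega$ be the counting function of its compression to $B_L$, divided by $L^d$. It converges to the IDS $N$ uniformly \cite{LV}. Decoupling a cube of side $L$ is a perturbation of rank $O(L^{d-1})$, so the tiling argument of Lemma~\ref{l:bias} gives $\|\EE N^{B_L}_\omega-N\|_\infty\le C/L$. Changing the potential at one site has rank one, and each counting function has at most $L^d$ jumps. Proposition~\ref{p:conc} thus applies with $\Pi\le CL^{2d}$ and gives
\[
\EE\|N^{B_L}_\omega-N\|_\infty\le C\Bigl(\frac1L+\sqrt{\frac{\log L}{L^d}}\Bigr),
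\]
together with the tail bound \eqref{e:tail}. Here $C$ depends only on $d$ and $R$. For such potentials this improves the rates of \cite{KSSV} in every dimension. Their hypothesis, independence at a distance, is weaker than Assumption~\ref{a:iid}, and we do not cover it in full.

\end{document}
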